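\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\crk}{corank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\pf}{\noindent{\sc Proof}\ }
\newcommand{\QED}{\ Q.E.D.\medskip}

\begin{document}
\title{Algebraic Nijenhuis operators and a short proof\\ of Panasyuk's criterion of kroneckerity}
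\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note is a criterion, due to A.~Panasyuk \cite{Pan06}, for the Poisson pencil of an algebraic Nijenhuis operator to be Kronecker. A pencil is Kronecker if at a generic point all its nonzero members have the same rank. The Casimir functions of such a pencil form, locally, a complete involutive set \cite{Bol91,Zak01}, so the criterion is a source of completely integrable systems.

A Nijenhuis operator $N$ on a Lie algebra $\g$ determines Lie brackets $[\,,]_N-\la[\,,]$, and hence linear Poisson bivectors $\theta^\la$ on $\g^*$. For diagonalizable $N$, and under an assumption on the singular coadjoint orbits of $\g$, the criterion (Theorem~\ref{main} below) reduces kroneckerity to a numerical condition on the coisotropy representations of the subalgebras $\im(N-\la_i\Id)$, where $\la_i$ are the eigenvalues of $N$.

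Let us recall how it was proved in \cite[Section 3]{Pan06}. First, an auxiliary Nijenhuis operator and the truncation of a twilled Lie algebra are used to identify the bracket at each $\la_i$ with a semidirect product. Second, the dual space of this product is decomposed into Poisson quotients of cotangent bundles of Lie groups. Their symplectic leaves give a version of the index formula of Ra\"{\i}s \cite{Rai78} that also covers nongeneric covectors. Third, the semicontinuity of rank is applied. Related later work also passes through contractions of $\g$. Panyushev and Yakimova \cite{PY20} treat a semisimple $\g$ split into two subalgebras, which is the case of two eigenvalues, by applying the Ra\"{\i}s formula to two In\"on\"u--Wigner contractions. Lompert and Panasyuk \cite{LP19} express a criterion for homogeneous spaces through indices of contractions. The Ra\"{\i}s formula itself was reproved and extended by symplectic methods in \cite{Pan08,Myk10}.

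We keep the third step and dispense with the first two. Put $M=N-\la\Id$ and split a point of $\g^*$ as $\xi=c+\eta\circ M$, where $c$ vanishes on $\im M$. The Nijenhuis identity then says that the value of $\theta^\la$ at $\xi$ is the form
\[
(x,y)\mapsto\eta([Mx,My])+c([Mx,y])+c([x,My]).
\]
Its kernel is found by solving one system of linear equations (Proposition~\ref{corank}). This gives the corank of $\theta^\la$ at every point and for every $\la\in\C$, whether it is an eigenvalue or not, and the criterion follows at once. No second operator, isomorphism of Lie algebras, symplectic reduction or index formula is needed. The proof uses only linear algebra and the semicontinuity of rank.

The linear system in question is the one that describes coadjoint stabilizers in a semidirect product, and the way of solving it is classical, see \cite{Raw75,Rai78,Bag98,Pny07}. We claim no novelty for that idea. The simplification consists in reaching the system directly from the definition of a Nijenhuis operator.

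Sections~\ref{s1} and~\ref{s2} contain the definitions and the statement, and Section~\ref{s3} contains the proof. In Section~\ref{s4} we shorten the proof of kroneckerity for the pencil on $\gl_n$ related to the free rigid body.

\section{Nijenhuis operators and their pencils of Lie brackets}\label{s1}

Throughout, $\g$ is a finite-dimensional Lie algebra over $\C$. For a linear operator $N:\g\to\g$ we write $\Sp N$ for its spectrum, ${}^tN:\g^*\to\g^*$ for its transpose, and
\[
[x,y]_N:=[Nx,y]+[x,Ny]-N[x,y].
\]

\begin{defi}[\cite{KSM90}]
The operator $N$ is Nijenhuis if $N[x,y]_N=[Nx,Ny]$ for all $x,y\in\g$.
\end{defi}

The following lemma is standard (cf.\ \cite[Section 1]{Pan06}). We include its proof.

\begin{lemm}\label{shift}
Let $N$ be Nijenhuis, $\la\in\C$ and $M=N-\la\Id$. Then
\begin{equation}\label{e.nij}
[x,y]_M=[x,y]_N-\la[x,y],\qquad M[x,y]_M=[Mx,My].
\end{equation}
In particular, $\im M$ is a subalgebra of $\g$.
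\end{lemm}

\pf The first equality is immediate from the definition. It gives
\begin{align*}
M[x,y]_M&=N[x,y]_N-\la\bigl([x,y]_N+N[x,y]\bigr)+\la^2[x,y]\\
&=[Nx,Ny]-\la\bigl([Nx,y]+[x,Ny]\bigr)+\la^2[x,y]=[Mx,My].
\end{align*}
\QED

By (\ref{e.nij}), $[\,,]_N-\la[\,,]$ is a Lie bracket for $\la\notin\Sp N$, and so by continuity for all $\la$.

\section{Poisson pencils, coisotropy representations and formulation of the main result}\label{s2}

The Poisson pencil of $N$ is spanned by the Lie--Poisson bivectors of $[\,,]$ and $[\,,]_N$. Up to nonzero factors, their nontrivial linear combinations are the bivectors $\theta^\la$, $\la\in\C\cup\{\infty\}$, whose values at $\xi\in\g^*$ are the following skew forms on $\g$:
\[
\theta^\la_\xi(x,y)=\xi\bigl([x,y]_N-\la[x,y]\bigr),\qquad
\theta^\infty_\xi(x,y)=\xi([x,y]).
\]

\begin{defi}[\cite{Zak01}]
The pencil is Kronecker if there is an open dense subset of $\g^*$ at each point $\xi$ of which $\crk\theta^\la_\xi$ does not depend on $\la\in\C\cup\{\infty\}$.
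\end{defi}

For a Lie algebra $\fa$ and a linear form $\eta$ defined on $\fa$, or on a larger space, put
\[
\fa_\eta:=\{u\in\fa\mid\eta([u,\fa])=0\},\qquad
\ind\fa:=\min_{\eta\in\fa^*}\dim\fa_\eta .
\]
The set $\Sing\g^*:=\{\eta\in\g^*\mid\dim\g_\eta>\ind\g\}$ is the union of the coadjoint orbits of nonmaximal dimension. It is a proper Zariski closed cone.

Let $\h\subset\g$ be a subalgebra. We identify $(\g/\h)^*$ with the space of covectors $c\in\g^*$ that vanish on $\h$. The coisotropy representation is the natural action of $\h$, or of the corresponding Lie group, on this space: $(h\cdot c)(x)=-c([h,x])$. The stabilizer of $c$ is the subalgebra
\[
\h^c:=\{h\in\h\mid c([h,\g])=0\}.
\]
The index of the stabilizer and the codimension of the orbit of $c$ are denoted by
\[
\ind c:=\ind\h^c,\qquad \codim c:=\dim(\g/\h)-(\dim\h-\dim\h^c).
\]

We can now state the criterion, which is Theorem 2.5 of \cite{Pan06}.

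\begin{theo}\label{main}
Let $N$ be a diagonalizable Nijenhuis operator on $\g$ with $\Sp N=\{\la_1,\ldots,\la_n\}$, and let $\h_i:=\im(N-\la_i\Id)$. Assume that the complement of the set
\begin{equation}\label{e.sigma}
\Sigma:=\bigcup_{\la\in\C\setminus\Sp N}{}^t(N-\la\Id)(\Sing\g^*)
\end{equation}
contains an open dense subset of $\g^*$. Then the Poisson pencil of $N$ is Kronecker if and only if for each $i=1,\ldots,n$ there is $c_i\in(\g/\h_i)^*$ such that
\begin{equation}\label{e.crit}
\ind c_i+\codim c_i=\ind\g .
\end{equation}
\end{theo}

In \cite{Pan06} the sets in (\ref{e.sigma}) are written as $(N-\la\Id)^{-1}(\Sing\g^*)$. This is the same thing, since $(N-\la\Id)^{-1}$ acts on $\g^*$ in the contragredient representation as ${}^t(N-\la\Id)$. Remark~\ref{sigma} shows that the assumption does not in fact depend on this convention.

\section{Proof of the main result}\label{s3}

\begin{propo}\label{corank}
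Let $N$ be a diagonalizable Nijenhuis operator, $\la\in\C$, $M=N-\la\Id$ and $\h=\im M$. Every $\xi\in\g^*$ has the form $\xi=c+\eta\circ M$ with $c\in(\g/\h)^*$ and $\eta\in\h^*$. For all such $c$ and $\eta$,
\begin{equation}\label{e.corank}
\crk\theta^\la_\xi=\dim(\h^c)_\eta+\codim c .
\end{equation}
\end{propo}

\pf Put $\fk=\ker M$. Since $M$ is diagonalizable, $\g=\h\oplus\fk$ and $M$ is bijective on $\h$. Given $\xi$, let $c$ be equal to $\xi$ on $\fk$ and to $0$ on $\h$. Then $\xi-c$ vanishes on $\ker M$, so it has the form $\eta\circ M$.

By (\ref{e.nij}), and because $c\circ M=0$,
\[
\theta^\la_\xi(x,y)=\eta([Mx,My])+c([Mx,y])+c([x,My]).
\]
As linear coordinates of $x\in\g$ take $u=Mx\in\h$ and the $\fk$-component $k$ of $x$. For $y\in\fk$ the right-hand side equals $c([u,y])$. Since $c([\h,\h])=0$, for $y\in\h$ it equals $\eta([u,h])-c([h,k])$, where $h=My$ runs over all of $\h$. Hence $x\in\ker\theta^\la_\xi$ if and only if
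\[
u\in\h^c\qquad\text{and}\qquad c([h,k])=\eta([u,h])\quad\text{for all }h\in\h .
\]

Fix $u\in\h^c$ and view the second condition as a linear system for $k$. Its matrix is that of the pairing $(h,k)\mapsto c([h,k])$ on $\h\times\fk$, whose left kernel is $\h^c$. So the system is solvable exactly when $\eta([u,\h^c])=0$, that is, when $u\in(\h^c)_\eta$. Its solutions then form an affine space of dimension $\dim\fk-(\dim\h-\dim\h^c)=\codim c$. Adding the two dimensions gives (\ref{e.corank}).\QED

\noindent{\sc Proof of Theorem \ref{main}}\ If $\la\in\C\setminus\Sp N$, then $\h=\g$ and $c=0$, and (\ref{e.corank}) says that $\crk\theta^\la_\xi=\dim\g_\eta$ for $\xi={}^t(N-\la\Id)\eta$. Also $\crk\theta^\infty_\xi=\dim\g_\xi$. So all these coranks equal $\ind\g$ when $\xi\notin\Sigma\cup\Sing\g^*$.

If $\la=\la_i$, minimizing (\ref{e.corank}) first over $\eta$ and then over $c$ gives
\[
d_i:=\min_{\xi\in\g^*}\crk\theta^{\la_i}_\xi=\min_{c\in(\g/\h_i)^*}(\ind c+\codim c).
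\]
The first minimum is attained on a nonempty Zariski open set. By the assumption on $\Sigma$, there is therefore an open dense set $U\subset\g^*$ such that for $\xi\in U$
\[
\crk\theta^\la_\xi=
\begin{cases}
\ind\g,&\la\in(\C\cup\{\infty\})\setminus\Sp N,\\
d_i,&\la=\la_i .
\end{cases}
\]
Every open dense set meets $U$, so the pencil is Kronecker if and only if $d_i=\ind\g$ for all $i$. Finally, fix $\xi\in U$ and let $\la\to\la_i$. The rank cannot increase in the limit, so $d_i\ge\ind\g$. Thus $d_i=\ind\g$ if and only if some $c_i$ satisfies (\ref{e.crit}).\QED

The two remarks below are complements, and the proof above does not use them.

\begin{rema}
Suppose that $\g=\h\ltimes V$ with $V$ an abelian ideal, and let $N$ be the projector onto $\h$ along $V$. Then $N$ is Nijenhuis and $[\,,]_N=[\,,]$. Formula (\ref{e.corank}) with $\la=0$ yields $\ind\g=\min_{c\in V^*}(\ind c+\codim c)$. So the Ra\"{\i}s formula, an input in the earlier proof, is here a consequence.
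\end{rema}

\begin{rema}\label{sigma}
The assumption on $\Sigma$ is necessary for kroneckerity. Indeed, if $\xi\notin\Sing\g^*$ and $\crk\theta^\la_\xi$ is independent of $\la$, then this corank is $\ind\g$, and $\xi\notin\Sigma$ by (\ref{e.corank}).

The assumption can also be made explicit. Put $T_\la={}^t(N-\la\Id)$, fix $\varepsilon=\pm1$, and let $Z$ be an irreducible component of $\Sing\g^*$. The union of the sets $T_\la^\varepsilon Z$ over $\la\in\C\setminus\Sp N$ is constructible, so it is nowhere dense exactly when its Zariski closure $Z'$ differs from $\g^*$. The variety $Z'$ is irreducible and $\dim Z'\le\dim Z+1$. It contains $Z$, because $Z$ is a cone and $-\la^{-1}T_\la\to\Id$ as $\la\to\infty$. Hence $Z'\ne\g^*$ if and only if either $\codim Z\ge2$ or $T_\la Z=Z$ for all $\la\notin\Sp N$.

Thus the assumption means that these $T_\la$ preserve each component of $\Sing\g^*$ of codimension one, and it is unchanged if $T_\la$ is replaced by $T_\la^{-1}$ in (\ref{e.sigma}). It holds for every reductive $\g$, since then $\codim\Sing\g^*\ge3$ \cite{Kos63}.
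\end{rema}

\section{Example: the pencil of the free rigid body on $\gl_n$}\label{s4}

Let $\g=\gl_n$ and $Nx=Ax$, where $A$ is a diagonal matrix with distinct entries $\la_1,\ldots,\la_n$. Then $[x,y]_N=xAy-yAx$, and $N$ is a diagonalizable Nijenhuis operator. The next result is Theorem 5.1 of \cite{Pan06}. It was obtained there by taking $c_i=0$, which requires a separate proof that $\ind\h_i=0$. Another choice of $c_i$ makes that step unnecessary.

\begin{theo}
The Poisson pencil of $N$ is Kronecker.
\end{theo}

\pf The assumption on $\Sigma$ holds by Remark~\ref{sigma}. The subalgebra $\h_i$ consists of the matrices whose $i$-th row is zero. Take $c_i(x)=x_{ii}$. For $h\in\h_i$ we have $c_i([h,x])=-\sum_jx_{ij}h_{ji}$. So the stabilizer of $c_i$ consists of the matrices whose $i$-th row and $i$-th column are zero, and it is isomorphic to $\gl_{n-1}$. Therefore $\ind c_i=n-1$ and $\codim c_i=n-(n^2-n)+(n-1)^2=1$. The sum is $n=\ind\gl_n$, and Theorem~\ref{main} applies.\QED

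\end{document}
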